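\documentclass[11pt,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\ex}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\operatorname{var}}
\newcommand{\psd}{py\textsc{SecDec}}

\begin{document}
\begin{frontmatter}
\title{Optimal Median Quadrature with Error Bars\\ for Numerical Scattering Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a construction-free replacement for the median lattice rules of \psd{}. It takes the median of a fixed number of weighted random Kronecker sums, and its error obeys one explicit, dimension-independent bound for every square-integrable integrand. For $p$-summable Fourier coefficients, $0<p\le2$, the root mean square error after $N$ evaluations is $O(N^{-1/p})$, which we show to be optimal among all randomised algorithms. This removes the logarithmic losses of the best earlier median methods. The order statistics of a fixed number of sums give confidence intervals with asymptotically exact coverage, and an unbiased variant keeps the optimal rate for $p<2$. For $d$-dimensional sector integrals with power and logarithmic boundary singularities the error is $O(\exp(-N^{1/(d+3)}))$, whereas the default rules of \psd{}~1.6 cannot in general improve on $N^{-4}$.
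\end{abstract}
\end{frontmatter}

\noindent{\bf METHOD SUMMARY}

\begin{small}
\noindent
{\em Nature of the problem:} Weighted sums of parameter integrals are needed to high precision, together with a reliable uncertainty.\\
{\em Solution method:} Random extensible Kronecker sequences with B-spline weights, combined through order statistics, after a change of variables with bounded Jacobian.\\
{\em Restrictions:} The results are theorems on the number of integrand evaluations in exact arithmetic. No implementation or timings are reported.
\end{small}

\section{Introduction}

Multi-loop amplitudes with several mass scales are often accessible only numerically. Sector decomposition~\cite{BH} turns them into sums of finite integrals over unit cubes, for which Quasi-Monte Carlo (QMC) lattice rules are very effective~\cite{Li,Borowka}. In version~1.6 of \psd{}, Heinrich et al.~\cite{psd} introduced a construction-free integrator based on the median rules of Goda and L'Ecuyer~\cite{GL}. It draws several generating vectors, keeps the one giving the median estimate, and averages over random shifts of that lattice. Samples are distributed among the integrals according to an assumed variance law $w/n^\alpha$, and every increase of the size $n$ requires a new lattice.

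The theory of median rules has advanced since then. Goda and Krieg~\cite{GK}, building on Ref.~\cite{KKNU}, reach the optimal randomised rate in weighted Korobov spaces up to a factor $N^\delta$. Results with a similar loss are known for scrambled Sobol' sequences~\cite{YZP} and, for the worst-case error, for equally weighted Kronecker sequences~\cite{KL}. The closest work to ours is that of Chen, Xu and Zhang~\cite{CXZ}. They take the median of Gaussian-weighted sums along random lines in a large finite lattice, and analyse it by splitting the integrand into a sparse Fourier sum and a remainder. Their rates are optimal up to logarithms, for example $(\log N)^2/N$ on a subspace of the Wiener algebra, and they obtain semi-exponential convergence for analytic integrands. Error estimation for median rules was raised as a problem in Refs.~\cite{PO,Owen}. Pan~\cite{Pan} solved it asymptotically for digital nets and a class of infinitely differentiable integrands.

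In this paper we keep the line-and-median design of Ref.~\cite{CXZ}, with a real generating vector and weights of the type introduced by Haselgrove~\cite{Haselgrove}. We control the whole tail of the error distribution, so that neither the shape of the weights nor the number of repetitions has to change with the precision. This gives the optimal order with no logarithm and no dependence on the dimension (Theorems~\ref{thm:main} and~\ref{thm:opt}). We also find the limiting error distribution. It is symmetric for weights of odd order, which yields error bars at finite smoothness (Theorem~\ref{thm:ci}). Finally, we remove the bias of the median and treat the singular integrands of sector decomposition (Proposition~\ref{prop:unb} and Theorem~\ref{thm:sector}).

Section~\ref{sec:new} describes the method and proves its general properties. Section~\ref{sec:ex} applies it to sector integrals and compares it with earlier methods. Section~\ref{sec:concl} concludes.

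\section{New features of the integration method}\label{sec:new}

We identify $[0,1)^d$ with the torus $\T^d$ and write $\ex(t)=e^{2\pi it}$. An integrand $f\in L^2(\T^d)$ has Fourier coefficients $\hat f(h)$ and integral $I=\hat f(0)$. Let $a_1\ge a_2\ge\dots$ be the decreasing rearrangement of the numbers $|\hat f(h)|$, $h\neq0$, and put
\[
 \sigma_j^2=\sum_{l\ge j}a_l^2,\qquad \|a\|_p^p=\sum_j a_j^p .
\]
In particular $\sigma_1^2=\var(f)$. RMSE stands for root mean square error.

\subsection{The median Kronecker evaluator}

Fix an order $k\ge2$ and a size $n\ge1$, and define weights $\omega_j\ge0$ by
\[
 \sum_{j=0}^{k(n-1)}\omega_j\zeta^j=\Big(\frac{1+\zeta+\dots+\zeta^{n-1}}{n}\Big)^k .
\]
Draw $z$ and $\Delta$ independently and uniformly from $\T^d$, and set
\begin{equation}
 Q_n=\sum_j\omega_j\,f(\Delta+jz),\qquad
 M_n=\operatorname{median}\big(Q_n^{(1)},\dots,Q_n^{(2k-1)}\big),
\end{equation}
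where the $Q_n^{(i)}$ are independent copies of $Q_n$. Real and imaginary parts have separate medians. The estimate $M_n$ uses at most $2k^2n$ evaluations.

The points do not depend on $n$, so no sample is lost when $n$ is increased. The samples need not be stored either. With $S^{(0)}_j=f(\Delta+jz)$ and $S_j^{(i+1)}=\sum_{0\le l<j}S_l^{(i)}$, the generating function gives
\[
 Q_n=n^{-k}\sum_{l=0}^k(-1)^{k-l}\binom kl S^{(k)}_{ln}.
\]
It is therefore enough to update $k$ running sums and record $k$ values for each size of interest.

\subsection{An error bound for every integrand}

\begin{theorem}\label{thm:main}
For all $d,n\ge1$, $k\ge2$ and $f\in L^2(\T^d)$,
\begin{equation}\label{eq:main}
 \E|M_n-I|^2\le\frac{16}{n}\sum_{j\ge1}a_j^2\,\min\Big\{1,\frac{32j}{n}\Big\}^{k-1}.
\end{equation}
\end{theorem}

Plain Monte Carlo has variance $n^{-1}\sum_ja_j^2$. The median thus suppresses the largest Fourier modes, wherever they lie. A median of a fixed number of shifted lattice rules cannot satisfy Eq.~\eqref{eq:main}, because $\cos(2\pi N!\,x_1)$ is constant on every shifted lattice with at most $N$ points.

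We first bound the probability that a single sequence is unlucky.

\begin{lemma}\label{lem:tail}
Let $\phi(x)=\min\{x^2,x^{1/k}\}$ and $\kappa=2k/(2k-1)$. For every $t>0$,
\[
 \PP(|Q_n-I|>t)\le\frac\kappa n\sum_j\phi(a_j/t).
\]
\end{lemma}

\begin{proof}
As a function of $\Delta$, $Q_n$ has Fourier coefficients $\hat f(h)W(h\cdot z)$, where
\begin{equation}\label{eq:W}
 W(s)=\frac1{n^k}\Big(\frac{\ex(ns)-1}{\ex(s)-1}\Big)^k,\qquad W(0)=1 .
\end{equation}
Put $u_h=2\operatorname{dist}(h\cdot z,\mathbb Z)$. For every $h\ne0$ this variable is uniform on $[0,1]$. Since $|\sin(\pi h\cdot z)|\ge u_h$, we have $|W(h\cdot z)|\le\min\{1,(nu_h)^{-k}\}$. Chebyshev's inequality and Parseval's identity give
\[
 \PP(|Q_n-I|>t\mid z)\le\sum_{h\ne0}\min\big\{1,\ |\hat f(h)W(h\cdot z)|^2/t^2\big\},
\]
where we used that $\min\{1,\cdot\}$ is subadditive. With $x=|\hat f(h)|/t$, the expectation of one term is at most
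\[
 \frac1n\int_0^\infty\min\{1,x^2,x^2s^{-2k}\}\dd s=\frac\kappa n\,\phi(x).
\]
To evaluate the integral, split it at $s=\max\{1,x^{1/k}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=\lfloor n/32\rfloor$. By Lemma~\ref{lem:tail}, $\PP(|Q_n-I|>t)\le H(t)+T(t)$ with
\[
 H(t)=\frac\kappa n\sum_{j\le J}\phi(a_j/t),\qquad T(t)=\frac{\kappa\,\sigma_{J+1}^2}{nt^2}.
\]
If $|\Re(M_n-I)|>t$, at least $k$ copies have an error larger than $t$. The probability of this is at most
\[
 \binom{2k-1}{k}(H+T)^k\le4^{k-1}(H+T)^k\le8^{k-1}(H^k+T^k).
\]
Integrating against $\dd\mu=2t\dd t$ on $(0,\infty)$ gives
\begin{equation}\label{eq:split}
 \E|\Re(M_n-I)|^2\le\int\min\{1,8^{k-1}T^k\}\dd\mu+8^{k-1}\int H^k\dd\mu .
\end{equation}
We will use $(k/(k-1))^k\le4$ and $\kappa^k\le2$. The first integral equals
\[
 8^{1-1/k}\,\kappa\,\frac{k}{k-1}\,\frac{\sigma_{J+1}^2}{n}\le\frac8n\sum_{j>J}a_j^2 .
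\]

For the second, let $\nu(t)=\#\{j\le J:a_j>t\}$, so that
\[
 H(t)=\frac\kappa n\int_0^\infty\nu(xt)\,\phi'(x)\dd x .
\]
The norm of $\nu(x\,\cdot)$ in $L^k(\mu)$ is $x^{-2/k}\|\nu\|$. Minkowski's inequality in that space yields
\[
 \|H\|\le\frac\kappa n\|\nu\|\int_0^\infty x^{-2/k}\phi'(x)\dd x
 =\frac\kappa n\Big(\frac k{k-1}+1\Big)\|\nu\|=\frac{2k}{(k-1)n}\|\nu\| .
\]
Moreover $\|\nu\|^k=\sum_{j\le J}(j^k-(j-1)^k)a_j^2\le k\sum_{j\le J}j^{k-1}a_j^2$. As $k\le2^{k-1}$,
\[
 8^{k-1}\int H^k\dd\mu\le\frac{8k}n\sum_{j\le J}a_j^2\Big(\frac{16j}n\Big)^{k-1}
 \le\frac8n\sum_{j\le J}a_j^2\Big(\frac{32j}n\Big)^{k-1}.
\]
Insert both bounds into Eq.~\eqref{eq:split} and add the same estimate for the imaginary part.
\end{proof}

The scaling law assumed in Ref.~\cite{psd} now becomes an upper bound valid at every size.

\begin{corollary}\label{cor:w}
For all $n\ge1$ and all $\alpha\in[1,k]$,
\begin{equation}\label{eq:w}
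 \E|M_n-I|^2\le\frac{w_\alpha}{n^\alpha},\qquad
 w_\alpha:=16\sum_ja_j^2(32j)^{\alpha-1}\le16\cdot32^{\alpha-1}\|a\|_{2/\alpha}^2 .
\end{equation}
\end{corollary}

\begin{proof}
Use $\min\{1,x\}^{k-1}\le x^{\alpha-1}$ in Eq.~\eqref{eq:main}. For $p=2/\alpha$ we have $ja_j^p\le\|a\|_p^p$, hence $a_j^2j^{\alpha-1}\le a_j^p\|a\|_p^{2-p}$. Summing over $j$ gives the last inequality.
\end{proof}

\subsection{Optimality}

For a class $\mathcal F$ of integrands, let $e_N(\mathcal F)$ be the infimum of the worst-case RMSE on $\mathcal F$ over all randomised algorithms that use at most $N$ evaluations on average for each integrand. Adaptive and nonlinear algorithms are allowed.

\begin{theorem}\label{thm:opt}
Let $N\ge2k^2$ and $n=\lfloor N/2k^2\rfloor$.
\begin{enumerate}
\item[(a)] If $0<p\le2$ and $k\ge2/p$, then $e_N(\{f:\|a\|_p\le1\})\asymp N^{-1/p}$.
\item[(b)] Let $s(j)>0$ be non-increasing, with $j^bs(j)$ non-decreasing for some $b>0$. If $k>2b+1$, then $e_N(\{f:\sigma_j\le s(j)\ \forall j\})\asymp s(N)/\sqrt N$.
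\end{enumerate}
In both cases $M_n$ attains the upper bound. The implied constants depend only on $k$ and on $p$ or $b$.
\end{theorem}

\begin{proof}
The upper bound in (a) is Corollary~\ref{cor:w}. For (b), let $\beta_j=\min\{1,32j/n\}^{k-1}$. The difference $\beta_j-\beta_{j-1}$ vanishes for $j>n$ and is at most $Cj^{k-2}/n^{k-1}$ otherwise. Hence
\[
 \sum_ja_j^2\beta_j=\sum_j\sigma_j^2(\beta_j-\beta_{j-1})
 \le\frac{Cs(n)^2}{n}\sum_{j\le n}\Big(\frac jn\Big)^{k-2-2b}\le C's(n)^2 .
\]
Now apply Theorem~\ref{thm:main} and $s(n)\le(N/n)^bs(N)$.

The lower bounds use Bakhvalov's method~\cite{Bakhvalov}. Take $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, independent uniform signs $\xi_i$, and
\[
 f(x)=\lambda\sum_{i=0}^{2N-1}\xi_i\,\chi(2Nx_1-i).
\]
On average an algorithm leaves at least $N$ of the $2N$ slabs unsampled. Given everything it has seen, the signs of these slabs remain independent and uniform, and each contributes $(\lambda/2N)^2$ to the variance of $I$. For some choice of signs the mean square error is therefore at least $\lambda^2/4N$.

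It remains to choose $\lambda$ so that all these functions lie in the class. For integers $q\ge0$ we have $\|\partial_1^qf\|_{L^2}=\lambda(2N)^q\|\chi^{(q)}\|_{L^2}$. Fewer than $j$ frequencies of $f$ satisfy $0<|h_1|<j/2$, so Parseval's identity gives
\[
 \sigma_j\le C_q\lambda\min\{1,(N/j)^q\}.
\]
In (b), take $q\ge b$ and $\lambda=s(N)/C_q$. In (a), take $q>1/p-1/2$. H\"older's inequality on the blocks $j\le N$ and $2^iN<j\le2^{i+1}N$ gives $\|a\|_p\le C\lambda N^{1/p-1/2}$, so we may take $\lambda=N^{1/2-1/p}/C$.
\end{proof}

\subsection{Error bars from a fixed number of sequences}

Randomly shifted lattice estimates need not become Gaussian as the lattice grows~\cite{LMT}, so the usual error bar has no guaranteed coverage for a fixed number of shifts. Like Pan~\cite{Pan}, we rely on asymptotic symmetry instead. Here it arises because the rescaled error is a finite difference of order $k$, which changes sign under reversal when $k$ is odd. For limit laws of unweighted sums over random rotations, see Ref.~\cite{DF}.

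\begin{theorem}\label{thm:ci}
Let $k\ge3$ be odd, and let $f$ be real and non-constant with $\|a\|_{1/k}<\infty$. Then $n^k(Q_n-I)$ converges in distribution to a symmetric law without atoms. Consequently, if $Q_{[1]}\le\dots\le Q_{[r]}$ are the sorted values of $r$ independent copies and $1\le i\le r/2$, then
\begin{equation}\label{eq:ci}
 \lim_{n\to\infty}\PP\big(Q_{[i]}\le I\le Q_{[r+1-i]}\big)=1-2^{1-r}\sum_{l=0}^{i-1}\binom rl ,
\end{equation}
and the width of the interval is $O(n^{-k})$ in probability.
\end{theorem}

For $r=11$ and $i=2$ the limiting coverage is $253/256\approx98.8\%$. By Theorem~\ref{thm:opt}, the width has the order of the optimal error on the ball $\|a\|_{1/k}\le1$.

\begin{proof}
\emph{Convergence.} The Fourier series of $f$ converges absolutely. By Eq.~\eqref{eq:W}, almost surely $n^k(Q_n-I)=\Phi(z,nz,\Delta)$, where
\[
 \Phi(z,y,\Delta)=\sum_{h\neq0}\hat f(h)\,\ex(h\cdot\Delta)\,\frac{(\ex(h\cdot y)-1)^k}{(\ex(h\cdot z)-1)^k}.
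\]
The terms with $h$ in a set $A$ have total modulus at most $B_A(z)=\sum_{h\in A}|\hat f(h)|u_h^{-k}$, and
\begin{equation}\label{eq:weak}
 \PP(B_A>t)\le\sum_{h\in A}\E\min\Big\{1,\frac{|\hat f(h)|}{t\,u_h^{k}}\Big\}
 \le\frac k{k-1}\,t^{-1/k}\sum_{h\in A}|\hat f(h)|^{1/k}.
\end{equation}
The series therefore converges for almost every $z$, uniformly in $(y,\Delta)$. It also converges in $L^p(\dd z)$ for $p=1/(2k)$.

For $(h,h')\ne(0,0)$ we have $h+nh'\neq0$ for all large $n$. By Weyl's criterion, $(z,nz,\Delta)$ tends in distribution to a uniform point $(z,y,\Delta)$ of $\T^{3d}$. Finite partial sums of $\Phi$ are continuous almost everywhere, and Eq.~\eqref{eq:weak} controls the remainders uniformly in $n$. Hence $n^k(Q_n-I)$ tends in distribution to $Y=\Phi(z,y,\Delta)$.

\emph{Symmetry.} The map $(y,\Delta)\mapsto(-y,\Delta+ky)$ preserves the uniform measure and multiplies each term of $\Phi$ by $(-1)^k=-1$.

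\emph{Absence of atoms.} Choose $v\in\mathbb R^d$ with rationally independent components, and let $P=\{h:h\cdot v>0\}$. We use the Jensen inequality of Helson and Lowdenslager~\cite{HL}: if $g\in L^1(\T^d)$ and $\hat g$ is supported in $P\cup\{0\}$, then $\int\log|g|\ge\log|\hat g(0)|$.

Fix $y$, $\Delta$ and $c\in\mathbb R$. In a finite partial sum of $\Phi$, replace $\ex(h\cdot z)$ by $\vartheta\,\ex(h\cdot z)$ for $h\in P$ and by $\vartheta^{-1}\ex(h\cdot z)$ for $h\in-P$, where $0<\vartheta<1$. Geometric expansion shows that each reciprocal denominator then has spectrum in $P\cup\{0\}$. Its mean is $-1$ for $h\in P$ and $0$ for $h\in-P$. Subtract $c$, apply Jensen's inequality, let $\vartheta\to1$, and then pass to the full sum. This gives
\begin{equation}\label{eq:jensen}
\begin{split}
 &\int\log|\Phi(z,y,\Delta)-c|\dd z\ge\log|G(y,\Delta)+c|,\\
 &G(y,\Delta)=\sum_{h\in P}\hat f(h)\,(\ex(h\cdot y)-1)^k\,\ex(h\cdot\Delta).
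\end{split}
\end{equation}
To justify the limits, note that both hold in $L^p(\dd z)$. For the first this follows by dominated convergence from $|1-\vartheta\zeta|\ge|1-\zeta|/2$ for $|\zeta|=1$. The functional $\int\log|g|$ is upper semicontinuous in $L^p$: its positive part is continuous because $|\log^+|g_1|-\log^+|g_2||\le|g_1-g_2|^p/p$, and Fatou's lemma applies to its negative part.

Since $f$ is real and non-constant, $\hat f$ does not vanish identically on $P$. For almost every $y$, the continuous function $G(y,\cdot)$ is thus non-constant. For such $y$ and any $\Delta$, the function $\tau\mapsto G(y,\Delta+\tau v)+c$ is bounded and holomorphic in the upper half-plane and continuous up to the real axis. It is not identically zero, because the line $\Delta+\mathbb Rv$ is dense in $\T^d$. Its real zeros therefore form a null set. By Fubini's theorem $G+c\neq0$ almost everywhere, and Eq.~\eqref{eq:jensen} gives $\PP(Y=c)=0$.

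\emph{Coverage.} Both $\PP(Q_n<I)$ and $\PP(Q_n>I)$ tend to $1/2$. The number of copies below $I$ is asymptotically binomial, which is Eq.~\eqref{eq:ci}. The width follows from the tightness of $n^k(Q_n-I)$.
\end{proof}

Eq.~\eqref{eq:ci} extends to an amplitude $\Re\sum_lC_lI(f_l)$ with finitely many terms, if each $\Re(C_lf_l)$ satisfies the hypotheses. Form each of the $r$ estimates from one independent sequence per integral, with arbitrary sizes $n_l\to\infty$. Convergence to a continuous distribution function is uniform, and the uniform distance is subadditive under independent sums. The distribution function of the total error thus differs by $o(1)$ from that of $\sum_ln_l^{-k}Y_l$, which is symmetric and has no atoms. Imaginary parts are treated in the same way.

\subsection{Unbiased evaluation of weighted sums}

A median can be biased, and biases can accumulate over many sectors. We remove the bias with the randomised telescoping sum of McLeish~\cite{McLeish} and Rhee and Glynn~\cite{RG}. Draw an independent integer $L\ge0$ with $\PP(L\ge\ell)=\rho^{-\ell}$, extend the same $2k-1$ sequences to size $2^Ln$, and set
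\[
 U_n=M_n+\sum_{\ell=1}^L\rho^\ell\,\big(M_{2^\ell n}-M_{2^{\ell-1}n}\big).
\]

\begin{proposition}\label{prop:unb}
Let $1<\alpha\le k$, $w_\alpha<\infty$ and $2<\rho<2^\alpha$. Then $U_n$ uses on average at most $2k^2n(\rho-1)/(\rho-2)$ evaluations, and
\[
 \E U_n=I,\qquad \var(U_n)\le\frac{\rho-1}{1-\rho2^{-\alpha}}\;\frac{w_\alpha}{n^\alpha}.
\]
\end{proposition}

\begin{proof}
The cost follows from $\E2^L=1+\sum_{\ell\ge1}2^{\ell-1}\rho^{-\ell}=(\rho-1)/(\rho-2)$. The variables $Z_\ell=\rho^\ell\mathbf 1_{L\ge\ell}$ form a martingale with $\E Z_\ell^2=\rho^\ell$, independent of the sequences. Summation by parts gives
\[
 U_n-I=\sum_{\ell\ge0}(Z_\ell-Z_{\ell+1})(M_{2^\ell n}-I).
\]
The terms are orthogonal and have mean zero. By Eq.~\eqref{eq:w}, their second moments are at most $(\rho-1)\rho^\ell w_\alpha/(2^\ell n)^\alpha$. The series thus converges in $L^2$, and both claims follow.
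\end{proof}

Take $\rho=3$ and $2\le\alpha\le k$. Independent estimates of the integrals then give an unbiased estimate of $\sum_lC_lI(f_l)$, with variance at most $8\sum_l|C_l|^2w_\alpha(f_l)/n_l^\alpha$. This is the form on which the sample allocation of Ref.~\cite{psd} rests. The sample variance of independent repetitions estimates the true variance without bias.

\subsection{A periodising transformation with bounded Jacobian}

Standard periodising transformations can inflate the variance exponentially in $d$~\cite{KSW}. The default \texttt{korobov3} transformation of \psd{} has Jacobian $\prod_i140\,t_i^3(1-t_i)^3$, with second moment $(700/429)^d$. We use a double-exponential map in the spirit of Mori~\cite{Mori}, modified to stay close to the identity. With $\eta=1/(10d)$, let
\[
 \psi(t)=\frac{te^{-v(t)}}{1-t+te^{-v(t)}},\qquad v(t)=\frac\eta t-\frac\eta{1-t},\qquad\Psi=\psi\circ\psi,
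\]
and replace $f$ by
\begin{equation}\label{eq:F}
 F(t)=f\big(\Psi(t_1),\dots,\Psi(t_d)\big)\prod_i\Psi'(t_i).
\end{equation}

\begin{lemma}\label{lem:jac}
The map $\Psi$ is an increasing bijection of $(0,1)$, and $\prod_i\Psi'(t_i)\le e$. Hence $\int F=\int f$ and $\int|F|^2\le e\int|f|^2$.
\end{lemma}

\begin{proof}
We have $\psi(0^+)=0$ and $\psi(1-t)=1-\psi(t)$. For $t\le1/2$ we have $v\ge0$ and $t(1-e^{-v})\le tv\le\eta$. Therefore
\[
 0<\psi'(t)=\frac{e^{-v}\big(1+v+2\eta t/(1-t)\big)}{\big(1-t(1-e^{-v})\big)^2}
 \le\frac{1+2\eta}{(1-\eta)^2}\le e^{5\eta},
\]
and $\Psi'\le e^{1/d}$. The remaining claims follow by changing variables.
\end{proof}

Applied to $F$, the rule $M_n$ thus has mean square error at most $16e\int|f|^2/n$ in every dimension, even when $f$ has no smoothness.

\section{Examples and comparison to previous methods}\label{sec:ex}

\subsection{Sector integrals}

We call $f$ a \emph{regular sector integrand} if it is a finite sum of terms
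\begin{equation}\label{eq:sector}
 g(x)\prod_{i=1}^dx_i^{b_i}(\log x_i)^{l_i},\qquad b_i>-1,\quad l_i\in\mathbb N_0,
\end{equation}
with $g$ holomorphic in a complex neighbourhood of $[0,1]^d$. The coefficients of the $\varepsilon$-expansion have this form whenever the factorised Symanzik polynomials, after any contour deformation, have no zero on the closed cube. Indeed, the subtractions only produce Taylor coefficients and Taylor remainders of holomorphic functions.

For example, a sector of the massive two-loop sunrise integral in $4-2\varepsilon$ dimensions has the integrand $x_1^{-1+\varepsilon}g$, with $g=\mathcal U^{-3+3\varepsilon}\mathcal F^{1-2\varepsilon}$ and
\[
 \mathcal U=1+x_2+x_1x_2,\qquad
 \mathcal F=-p^2x_1x_2+(m_1^2+m_2^2x_1+m_3^2x_1x_2)\,\mathcal U .
\]
After subtraction this becomes $g(0,x_2)/\varepsilon+x_1^\varepsilon\,[g(x_1,x_2)-g(0,x_2)]/x_1$. For $p^2\le0$, every order in $\varepsilon$ is a regular sector integrand.

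\begin{theorem}\label{thm:sector}
Let $f$ be a regular sector integrand, and apply the rules to the function $F$ of Eq.~\eqref{eq:F}. Then $\|a\|_p<\infty$ for every $p>0$, so the summability hypotheses of Section~\ref{sec:new} hold for every $k$. With $n=k^{d+1}$, the rule $M_n$ uses at most $N=2k^{d+3}$ evaluations, and
\[
 \big(\E|M_n-I|^2\big)^{1/2}\le C_f\exp\big(-N^{1/(d+3)}\big),
\]
where $C_f$ does not depend on $k$. A bound of the same form holds for the unbiased rule $U_n$ with $\rho=3$, at expected cost at most $2N$.
\end{theorem}

\begin{proof}
Constants $c,C>0$ may depend on $f$ and $d$. As $t\to0$ in the sector $\Sigma=\{|\arg t|\le\pi/4\}$,
\[
 \log\psi(t)=\log t-\eta/t+\eta+O(|t|),\qquad\psi'(t)=O\big(|\psi(t)|/|t|^2\big),
\]
where the logarithm is continued from the real axis. For $b>-1$ and $l\in\mathbb N_0$, the functions $\psi$, $\psi'$ and $K=\psi^b(\log\psi)^l\psi'$ are therefore holomorphic and $O(e^{-c/|t|})$ for small $t\in\Sigma$.

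For $0<u<1$ put $s=u^2(1-u)^2$, and let
\[
 \Omega=\{u+i\theta's:\ 0<u<1,\ |\theta'|\le\theta\},\qquad 0<\theta\le1 .
\]
On $\Omega$ we have $|\Im(1/t)|\le1$, so $|\Im\log\psi(t)|\le\eta+O(u)$. For small $u$, the point $\psi(t)$ thus lies in $\Sigma$ and has modulus at most $Ce^{-c/u}$. It follows that $\Psi(t)\to0$ and
\[
 \big|\Psi^b(\log\Psi)^l\Psi'\big|=|K(\psi(t))\,\psi'(t)|\le C\exp(-ce^{c/u}).
\]
Near $u=1$, the symmetry $\Psi(1-t)=1-\Psi(t)$ gives $\Psi\to1$ and the same bound with $1-u$ in place of $u$. On the remaining compact range of $u$, all factors are holomorphic and $\Psi$ stays close to $[0,1]$ once $\theta$ is small. Hence $F$ is holomorphic near $\Omega^d$ and satisfies $|F|\le C\prod_i\exp(-s_i^{-2d})$ there.

In the integral for $\hat F(h)$, deform each contour to $t_i=u_i-i\theta\operatorname{sgn}(h_i)s_i$. The endpoints do not contribute, since $F$ is bounded and $\Omega$ narrows to a point at each end. We obtain
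\[
 |\hat F(h)|\le C\prod_i\sup_{s>0}\exp\big(-2\pi\theta|h_i|s-s^{-2d}\big)
 \le C\exp\Big(-c\sum_i|h_i|^{2d/(2d+1)}\Big).
\]
Any $j$ distinct non-zero frequencies include one with $|h|_\infty\ge j^{1/d}/3$. Thus $a_j\le C\exp(-cj^{1/\gamma})$ with $\gamma=d+\frac12$, which proves the first claim. It also gives
\[
 w_k\le C\,32^k\,\sup_j\big(j^ke^{-cj^{1/\gamma}}\big)\sum_je^{-cj^{1/\gamma}}\le C\,(Ck^\gamma)^k .
\]
For $n=k^{d+1}$ we get $w_k/n^k\le C(C/\sqrt k)^k\le C'e^{-4k}$. Since $N^{1/(d+3)}\le2k$, Corollary~\ref{cor:w} and Proposition~\ref{prop:unb} complete the proof.
\end{proof}

This extends the semi-exponential convergence of Ref.~\cite{CXZ} to boundary singularities, and does so with an unbiased estimator. In fixed dimension, product double-exponential rules~\cite{TM} have a better exponent. They require exponentially many points in $d$, however, and give no guarantee for integrands that are merely square-integrable.

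\subsection{The lattice rules of \psd{} 1.6}

The following statements show that the gain over Ref.~\cite{psd} is a property of the method and could not be obtained from a sharper analysis of the existing rules.

\begin{proposition}\label{prop:old}
Consider the average over $m$ fresh random shifts of an $n$-point rank-1 lattice.
\begin{enumerate}
\item[(a)] For $f=1$ and the \texttt{korobov3} transformation, the RMSE is at least $cn^{-4}m^{-1/2}$ for large $n$, however the generating vector is chosen.
\item[(b)] Let $r$ be odd and $n\ge2r$ prime. Draw $r$ generating vectors independently and uniformly from $\{1,\dots,n-1\}^2$. Evaluate each once, either without a shift or with independent shifts, and keep the one with the median value, breaking ties at random. There is a fixed non-constant $f\in C^\infty(\T^2)$ for which the final mean square error is at least $\var(f)/(4mn)$.
\end{enumerate}
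\end{proposition}

\begin{proof}
(a) The variance of a shifted lattice rule is the sum of the squared moduli of the Fourier coefficients over the non-zero dual lattice. The dual lattice always contains $(n,0,\dots,0)$. Integration by parts shows that the coefficient of the Jacobian at this frequency is $1680/(2\pi n)^4+O(n^{-6})$.

(b) Let $f(x)=g(x_1-x_2)$, where $g\ne0$ is smooth, odd, $1$-periodic and zero on $[-\frac14,\frac14]$. Call a vector bad if $z_1=z_2$. Exactly one candidate is bad with probability
\[
 \frac r{n-1}\Big(1-\frac1{n-1}\Big)^{r-1}\ge\frac r{2n}.
\]
Its value $g(\Delta_1-\Delta_2)$ is zero with probability at least $1/2$. The other values have the form $n^{-1}\sum_jg(j/n+\Delta_1-\Delta_2)$, so they are independent, identically distributed and symmetric about zero.

Break ties with independent uniform labels. Given the label of the bad candidate, each other candidate ranks below it with a probability $\theta$ that is uniform on an interval centred at $1/2$, possibly a single point. The bad candidate is thus selected with probability
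\[
 \E\binom{r-1}{(r-1)/2}\big(\theta(1-\theta)\big)^{(r-1)/2}\ge\frac1r .
\]
Here we used that the function of $\theta$ decreases away from $1/2$ and has mean $1/r$ over $[0,1]$. A bad vector is therefore selected with probability at least $1/(4n)$, and the final estimate then has variance $\var(f)/m$.
\end{proof}

In mean square, selecting a median lattice and sampling it again can thus be as slow as plain Monte Carlo, for any number of candidates. This is caused by a rare event and does not contradict the typical timings of Ref.~\cite{psd}. On the same integrand, $M_n$ and $U_n$ have mean square error $O(n^{-k})$.

\subsection{Previously studied function classes}

\paragraph{Wiener algebra} For absolutely convergent Fourier series, $k=2$ suffices. Three sequences of $2n-1$ points give an RMSE of at most $23\|a\|_1/n$. This improves the rate $(\log N)^2/N$ of Ref.~\cite{CXZ} to the optimal $1/N$, on the whole algebra and in every dimension.

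\paragraph{Isotropic Sobolev spaces} If $\sum_h|2\pi h|^{2b}|\hat f(h)|^2\le1$, the counting argument in the proof of Theorem~\ref{thm:sector} gives $\sigma_j\le j^{-b/d}$. Theorem~\ref{thm:opt} yields the classical optimal rate $N^{-b/d-1/2}$, with a constant depending only on $k$ and $b/d$. The bound of Ref.~\cite{CXZ} has additional logarithms, and that of Ref.~\cite{Ullrich} has a constant at least exponential in $d$.

\paragraph{Weighted Korobov spaces} Let $\sum_{h\ne0}R(h)^2|\hat f(h)|^2\le1$ for positive weights $R$, and suppose that $V_\lambda=\sum_{h\ne0}R(h)^{-1/\lambda}$ is finite. Order the frequencies $h_j$ by increasing weight. Then $j^\lambda\le V_\lambda^\lambda R(h_j)$, so the rearrangement inequality gives $\sum_ja_j^2j^{2\lambda}\le V_\lambda^{2\lambda}$. By Corollary~\ref{cor:w},
\[
 \big(\E|M_n-I|^2\big)^{1/2}\le4\,(32V_\lambda)^\lambda\,n^{-\lambda-1/2}
\]
for all $n$ and all $0<\lambda\le(k-1)/2$, at cost $O(n)$. The corresponding bound of Ref.~\cite{GK} is $C_{\lambda,\delta}V_\lambda^\lambda n^{-\lambda-1/2+\delta}$. It concerns the mean absolute error, requires $\delta>0$ and $\lambda>1/2$, and uses more than $n\log n$ evaluations.

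For mixed smoothness $b$ in fixed dimension, counting points in the hyperbolic cross gives $\sigma_j\le Cj^{-b}(d+\log j)^{b(d-1)}$. Our rate is then $N^{-b-1/2}(\log N)^{b(d-1)}$. On this particular class the randomised Frolov rule~\cite{Ullrich} avoids the logarithm, at the price of an algebraic lattice construction.

\section{Conclusions}\label{sec:concl}

We have shown that the median of a fixed number of weighted random Kronecker sums has the optimal randomised error on classes defined by the decay of the sorted Fourier coefficients, with constants independent of the dimension. The order $k$ is the only tuning parameter, and it need only be large enough for the desired rate. Compared with the median lattice rules of \psd{}~1.6, the method reuses every sample, obeys a proven scaling bound at every size, and converges faster than any power on regular sector integrands. It also provides unbiased estimates and asymptotically exact error bars for complete amplitudes.

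The coverage statement is a limit for each fixed integrand and gives no guarantee at finite $n$. The unbiased rule has a random and unbounded cost. The constants have not been optimised, and benchmarks will be needed to find the precision at which the method overtakes existing integrators.

\end{document}
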